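\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,mathtools,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fr}{\mathfrak{r}}
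\newcommand{\fs}{\mathfrak{s}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}

\begin{document}

\title[A Nullstellensatz and cyclicity for NC rational functions]{A Nullstellensatz and cyclicity for rational functions over non-commutative operator unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak-* closed one-sided ideals of bounded non-commutative (NC) functions on an NC operator unit ball. On every such ball, the closed module generated by a rectangular matrix free polynomial is shown to be determined by its directional zeros. On the NC polydisk, and on any product of full matrix balls, the same holds for all bounded matrices of NC rational functions, whatever their boundary singularities. In particular, bounded stable rational functions are cyclic there.

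This last statement is false for general balls: we give a bounded stable rational function of two variables that is neither left nor right cyclic. Finally, every ball of dimension at least two carries a uniformly continuous function that is right cyclic but not left cyclic. These results answer the three questions left open by Sampat and Tornes.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\neq0$ be a rational function that is bounded on the unit disk $\bD$. Its inner factor is a finite Blaschke product. By Beurling's theorem, $g\in H^\infty(\bD)$ therefore lies in the weak-* closed ideal generated by $f$ exactly when $g$ vanishes at each zero of $f$ to at least the same order. Jordan blocks detect orders of vanishing, so the condition can be written as
\begin{equation}\label{eq:classical}
\ker f(X)\subseteq\ker g(X)\quad\text{for every square matrix $X$ with }\|X\|<1.
\end{equation}
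The case $g=1$ says that $f$ is \emph{cyclic} if and only if it has no zeros in $\bD$. This article examines how much of \eqref{eq:classical} survives in several freely non-commuting variables.

\subsection{Cyclicity and directional zeros}

Sampat and Tornes \cite[Theorems B and C]{ST} treated cyclicity over an arbitrary NC operator ball. They proved that a square matrix of free polynomials, or of NC rational functions defined on a strictly larger ball, is cyclic if and only if it is \emph{stable}, i.e., invertible at every point of the ball. Their method combines atomic factorization with a free version of the Neuwirth--Ginsberg--Newman (NGN) inequality. They left three questions open \cite[Section 6.2]{ST}:
\begin{enumerate}
\item Which non-square matrix free polynomials are cyclic?
\item Is every bounded stable NC rational function cyclic?
\item Are left and right cyclicity equivalent?
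\end{enumerate}

Two other lines of work are close to ours. In the free algebra, Bergman's Nullstellensatz \cite{HM} (see also \cite{HMP}) recovers a finitely generated left ideal from its \emph{directional zeros}, the pairs $(X,v)$ with $F(X)v=0$, where $X$ ranges over all matrix tuples. On the row-ball, Jury, Martin and Shamovich \cite{JMS1,JMS2} showed that a rational function in the free Hardy space extends to a larger ball and has no singular inner factor. Their work uses the Fock space model of that ball. For general matrix balls, Kumar and Sampat \cite{KS} recently split a bounded NC function into a stable factor and a factor carrying its directional zeros, which is a further reason to ask when stable functions are cyclic. Some hypothesis such as rationality is needed even in the disk, because of singular inner functions; cf.\ \cite{SSS}.

\subsection{Free analysis}

\subsubsection*{\textbf{NC notation}}
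Fix linearly independent bounded operators $Q_1,\dots,Q_d$ on a Hilbert space $\cH$, and put $Q(X):=\sum_jQ_j\otimes X_j$. The \emph{NC operator ball} $\bD_Q$ is the set of $d$-tuples $X$ of square matrices, of all sizes, with $\|Q(X)\|<1$. We allow the points of $\bD_Q$ to act on any finite-dimensional Hilbert space.

Borrowing a term from \cite{GKVW}, we call $\bD_Q$ a \emph{matrix polyball} if the variables are arranged, each occurring once, in full $p_s\times q_s$ matrices $\mZ_s=(Z_{sij})_{i,j}$, and
\[
Q(Z)=\mZ_1\oplus\dots\oplus\mZ_\sigma
\]
(padded with zeros to be square). Examples are the NC polydisk $\fD_d$, where all blocks are $1\times1$, and the row-ball $\fB_d$, which has a single $1\times d$ block. Up to a linear change of variables, matrix polyballs are the balls of the finite-dimensional injective operator spaces \cite{Smith}.

\subsubsection*{\textbf{NC function algebras}}
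Let $H^\infty=H^\infty(\bD_Q)$ be the algebra of bounded NC functions on $\bD_Q$, i.e., of bounded graded maps that respect direct sums and similarities \cite{KVV}, with the supremum norm $\|\cdot\|_Q$. The norm closure of the free polynomials $\bC\langle Z\rangle$ is denoted by $A(\bD_Q)$. We give $H^\infty$ its canonical weak-* topology (see Section \ref{sec:weak}), and matrices over it the entrywise topology. A matrix over $H^\infty$ is \emph{rational} if its entries are NC rational functions whose domains contain $\bD_Q$.

For $F\in M_{k\times l}(H^\infty)$ define
\[
[F]_L:=\overline{M_{1\times k}(H^\infty)\,F}^{\,w^*},\qquad [F]_R:=\overline{F\,M_{l\times1}(H^\infty)}^{\,w^*}.
\]
We call $F$ \emph{left cyclic} if $[F]_L=M_{1\times l}(H^\infty)$, and \emph{right cyclic} if $[F]_R=M_{k\times1}(H^\infty)$. For $k=l$ this is the definition of \cite{ST}, read one row or column at a time. The analogues of \eqref{eq:classical} are
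\begin{align*}
\cI_L(F)&:=\{G\in M_{1\times l}(H^\infty):\ker F(X)\subseteq\ker G(X)\text{ for all }X\in\bD_Q\},\\
\cI_R(F)&:=\{G\in M_{k\times1}(H^\infty):\ran G(X)\subseteq\ran F(X)\text{ for all }X\in\bD_Q\}.
\end{align*}
Point evaluations are weak-* continuous, so $[F]_L\subseteq\cI_L(F)$ and $[F]_R\subseteq\cI_R(F)$.

\subsection{Main results}

\subsubsection*{\textbf{Section \ref{sec:poly}}}
Our first theorem identifies the closed module itself, for generators of any shape and with any zeros. It contains \cite[Theorems B and C]{ST} and answers question (1).

\begin{mainthm}\label{thm:A}
Let $\bD_Q$ be any NC operator ball. Let $F$ be a $k\times l$ matrix of free polynomials, or of NC rational functions whose domains contain $r\bD_Q$ for some $r>1$. Then
\[
[F]_L=\cI_L(F)\quad\text{and}\quad[F]_R=\cI_R(F).
\]
In particular, $F$ is left (resp.\ right) cyclic if and only if $F(X)$ is injective (resp.\ surjective) for every $X\in\bD_Q$.
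\end{mainthm}

The proof uses neither factorization nor an NGN inequality. By duality, membership in $[F]_L$ can be tested on infinite block triangular tuples (Proposition \ref{prop:model}). We then compress such a tuple to a finite-dimensional subspace, as in the proof of Bergman's Nullstellensatz.

\subsubsection*{\textbf{Section \ref{sec:rat}}}
On the polydisk, a bounded rational function can be singular on the boundary, and the vectors to which one would compress may then fail to exist. Our main positive result overcomes this and needs no boundary hypothesis.

\begin{mainthm}\label{thm:B}
If $\bD_Q$ is a matrix polyball, then the conclusions of Theorem \ref{thm:A} hold for every rational $F\in M_{k\times l}(H^\infty(\bD_Q))$. In particular, every bounded stable NC rational function on $\fD_d$ is left and right cyclic.
\end{mainthm}

\subsubsection*{\textbf{Section \ref{sec:counter}}}
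Theorem \ref{thm:B} cannot be extended to all balls, so the answer to question (2) is negative in general.

\begin{mainthm}\label{thm:C}
Let
\[
Q(Z,W)=\bmat{Z&\frac15(Z-W)&0\\ \frac15(Z-W)&0&0\\0&0&W},\qquad \fr(Z,W)=(I-W)(I-Z)^{-1}(I-W).
\]
Then $\fr$ is bounded and stable on $\bD_Q$, but is neither left nor right cyclic in $H^\infty(\bD_Q)$.
\end{mainthm}

\subsubsection*{\textbf{Section \ref{sec:leftright}}}
For $d=1$ the algebra $H^\infty$ is commutative. On every other ball, question (3) has a negative answer. Below, $\bH^2_d$ is the free Hardy space of power series with square-summable coefficients.

\begin{mainthm}\label{thm:D}
For every NC operator ball $\bD_Q$ with $d\geq2$, some $F\in A(\bD_Q)$ is right cyclic but not left cyclic in $H^\infty(\bD_Q)$. If $\bD_Q=\fB_d$, one can also arrange that $F\,\bC\langle Z\rangle$ is dense in $\bH^2_d$ while $\bC\langle Z\rangle F$ is not.
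\end{mainthm}

\section{Preliminaries}

An operator on a Hilbert space $\cK$ and its ampliations to $\cK^l$ or $\cH\otimes\cK$ are denoted by the same symbol. We write $(e_n)_{n\geq1}$ for the standard basis of $\ell^2$ and $B$ for the backward shift: $Be_1=0$ and $Be_{n+1}=e_n$.

\subsection{The weak-* topology}\label{sec:weak}

By a theorem of Sampat and Shalit \cite[Theorem 3.1]{SaSh}, $H^\infty$ is the dual of the norm closed span $\mathcal X\subseteq(H^\infty)^*$ of the functionals
\begin{equation}\label{eq:coef}
h\mapsto\langle h(X)v,w\rangle,\qquad X\in\bD_Q,\quad\|v\|=\|w\|=1.
\end{equation}
This defines the weak-* topology. Multiplication is separately weak-* continuous and $\bC\langle Z\rangle$ is weak-* dense \cite[Section 4.1]{ST}. Taylor coefficients belong to $\mathcal X$, since they can be read off at nilpotent points.

\begin{lemma}\label{lem:functional}
Every weak-* continuous functional on $M_{1\times l}(H^\infty)$ has the form
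\[
\varphi(G)=\sum_{n\geq1}\langle G(X^{(n)})v_n,w_n\rangle,\qquad X^{(n)}\in\bD_Q,\quad\sum_n\big(\|v_n\|^2+\|w_n\|^2\big)<\infty.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of functionals \eqref{eq:coef}. The summation map $\ell^1(\Sigma)\to\mathcal X$ has an isometric adjoint, so it is onto. This gives the case $l=1$. In general, add the series obtained for the $l$ entries.
\end{proof}

\begin{remark}\label{rem:transpose}
Let $Q_j^t$ be the transpose of $Q_j$ in a fixed orthonormal basis. The formula $h^t(X):=h(X_1^t,\dots,X_d^t)^t$ defines a weak-* homeomorphic anti-isomorphism of $H^\infty(\bD_Q)$ onto $H^\infty(\bD_{Q^t})$, which reverses the order of products in polynomials and rational expressions. Extended to matrices by transposing them as well, it interchanges $[\,\cdot\,]_L$ with $[\,\cdot\,]_R$ and $\cI_L$ with $\cI_R$. The hypotheses of Theorems \ref{thm:A} and \ref{thm:B} are preserved, so it suffices to prove their left-hand versions.
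\end{remark}

\subsection{Backward shifts}

Let $\cO$ be the set of free power series $f=\sum_w\hat f(w)Z^w$ whose homogeneous parts $f_n$ satisfy $\sup_n\|f_n(X)\|<\infty$ for each $X\in\bD_Q$. Since $rX\in\bD_Q$ for some $r>1$, the terms $f_n(X)$ then decay geometrically. Thus $\cO$ is an algebra, the evaluations $f(X):=\sum_nf_n(X)$ are homomorphisms, and $RX=X'R$ implies $Rf(X)=f(X')R$. Taylor expansion at $0$ gives $H^\infty\subseteq\cO$ \cite[Theorem 7.21]{KVV}.

The \emph{left backward shifts} $S_wf:=\sum_u\hat f(wu)Z^u$ satisfy
\begin{equation}\label{eq:gleason}
f=f(0)+\sum_jZ_j\,S_jf.
\end{equation}
Checking on monomials, we see that for tuples $X$ on $\cE$ and $Y\colon\cE\to\cE'$,
\begin{equation}\label{eq:block}
f\left(\bmat{0&Y\\0&X}\right)=\bmat{f(0)&\sum_jY_j\,(S_jf)(X)\\0&f(X)}
\end{equation}
whenever the block tuple is in $\bD_Q$. Applying this to homogeneous parts with $Y$ small shows that $S_j\cO\subseteq\cO$. By symmetry, $\cO$ is also invariant under the right shifts $f\mapsto\sum_w\hat f(wu)Z^w$. We emphasize that $S_jf$ need not be bounded when $f$ is.

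For $F\in M_{k\times l}(H^\infty)$, let $V_F\subseteq M_{1\times l}(\cO)$ be the smallest subspace that contains the constant rows and the rows of $F$, and is invariant under $S_1,\dots,S_d$. A rational function defined at $0$ has coefficients $\hat f(w)=b^*A^wc$ for some matrix tuple $A$ and vectors $b,c$ (Sch\"utzenberger's theorem, see \cite{BR}), and $S_j$ merely replaces $b^*$ by $b^*A_j$. Hence $\dim V_F<\infty$ when $F$ is rational.

\begin{lemma}\label{lem:unique}
Let $F$ be rational, let $X\in\bD_Q$ act on $\cE$, and let $v\in\cE^l$. If a linear map $\gamma\colon V_F\to\cE$ satisfies
\begin{equation}\label{eq:recursion}
\gamma(f)=f(0)v+\sum_jX_j\gamma(S_jf)\quad\text{for all }f\in V_F,
\end{equation}
then $\gamma(f)=f(X)v$ for all $f\in V_F$.
\end{lemma}

\begin{proof}
Put $\beta(f):=\gamma(f)-f(X)v$. By \eqref{eq:gleason}, \eqref{eq:recursion} and iteration, $\beta(f)=\sum_{|w|=n}X^w\beta(S_wf)$ for every $n$. Finitely many coefficients separate the points of $V_F$, so $\beta(f)=\sum_{u\in U}\hat f(u)a_u$ for a finite set $U$ of words and fixed vectors $a_u\in\cE^l$. Therefore
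\[
\beta(f)=\sum_{u\in U}\Big(\sum_{|w|=n}\hat f(wu)\otimes X^w\Big)a_u.
\]
Each inner sum is the $n$th homogeneous part of a right shift of $f$, evaluated at $X$. It tends to $0$ as $n\to\infty$, so $\beta=0$.
\end{proof}

\subsection{Triangular tuples}

The finite-dimensional weak-* continuous representations of $H^\infty$ are, up to similarity, the point evaluations \cite{SSSS}. To detect all closed left ideals we need their increasing unions.

\begin{definition}
A \emph{triangular tuple} for $\bD_Q$ is a $d$-tuple $T$ of bounded operators on a Hilbert space $\cK$, together with finite-dimensional invariant subspaces $\cK_1\subseteq\cK_2\subseteq\cdots$ with dense union, such that $T^{(n)}:=T|_{\cK_n}\in\bD_Q$ for all $n$. Let $P_n$ be the orthogonal projection onto $\cK_n$. We call $T$ \emph{strict} if there are constants $c_n>0$ with
\begin{equation}\label{eq:strict}
\|x\|^2-\|Q(T)x\|^2\geq c_n\|P_nx\|^2\quad\text{for all }x\in\cH\otimes\cK\text{ and }n\geq1.
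\end{equation}
\end{definition}

For $h\in H^\infty$, the operators $h(T^{(n)})$ extend one another and define an operator $h(T)$ on $\cK$. The map $h\mapsto h(T)$ is a completely contractive unital homomorphism. Each functional $h\mapsto\langle h(T)\xi,\eta\rangle$ is weak-* continuous, being the norm limit of $h\mapsto\langle h(T^{(n)})P_n\xi,P_n\eta\rangle$.

\begin{proposition}\label{prop:model}
For $F\in M_{k\times l}(H^\infty)$ and $G\in M_{1\times l}(H^\infty)$, the following are equivalent:
\begin{enumerate}
\item $G\in[F]_L$;
\item $\ker F(T)\subseteq\ker G(T)$ for every triangular tuple $T$;
\item $\ker F(T)\subseteq\ker G(T)$ for every strict triangular tuple $T$.
\end{enumerate}
In particular, $F$ is left cyclic if and only if $F(T)$ is injective for every triangular tuple $T$.
\end{proposition}

\begin{proof}
Weak-* continuity gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that $G\notin[F]_L$. Choose a weak-* continuous $\varphi$ that annihilates $[F]_L$ with $\varphi(G)\neq0$, and expand it as in Lemma \ref{lem:functional}. The direct sum $\widehat X:=\bigoplus_nX^{(n)}$ is a triangular tuple, with $\widehat\cK_n$ the sum of the first $n$ spaces and $\widehat P_n$ the corresponding projection. With $v:=(v_n)$ and $w:=(w_n)$ we have $\varphi(H)=\langle H(\widehat X)v,w\rangle$.

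Let $\mathcal M$ be the closure of $\{H(\widehat X)F(\widehat X)v:H\in M_{1\times k}(H^\infty)\}$. It is invariant for $\widehat X$, and $w\perp\mathcal M$. Let $P$ be the projection onto $\cK:=\mathcal M^\perp$, and set
\[
T_j:=P\widehat X_j|_{\cK},\qquad\cK_n:=P\widehat\cK_n.
\]
Then $T_jP=P\widehat X_j$, so the $\cK_n$ are invariant for $T$, and their union is dense in $\cK$. For $x\in\cH\otimes\cK$,
\[
\|x\|^2-\|Q(T)x\|^2\geq\|x\|^2-\|Q(\widehat X)x\|^2\geq\min_{i\leq n}\big(1-\|Q(X^{(i)})\|^2\big)\,\|\widehat P_nx\|^2.
\]
The positive finite-rank operator $P\widehat P_nP$ has range $\cK_n$, so it dominates a positive multiple of $P_n$. This proves \eqref{eq:strict}, which in turn gives $T^{(n)}\in\bD_Q$. Hence $T$ is a strict triangular tuple.

Since NC functions respect intertwinings, $h(T)P=Ph(\widehat X)$ holds on each $\widehat\cK_n$, and thus everywhere. For $\xi:=Pv$ we obtain $F(T)\xi=PF(\widehat X)v=0$ and $\langle G(T)\xi,w\rangle=\varphi(G)\neq0$. So (3) fails.
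\end{proof}

\section{A Nullstellensatz for matrix free polynomials}\label{sec:poly}

In view of Proposition \ref{prop:model}, the task is to approximate a directional zero at a triangular tuple by exact directional zeros at matrix points.

\begin{lemma}\label{lem:approx}
Let $F\in M_{k\times l}(H^\infty)$. Suppose that for every strict triangular tuple $T$, every $\xi\in\ker F(T)$ and every $m$, there are a finite-dimensional space $\cK_m\subseteq\cE\subseteq\cK$ and a point $X\in\bD_Q$ acting on $\cE$ such that
\[
X_j=T_j\text{ on }\cK_m\text{ for all }j,\quad\text{and}\quad F(X)P_{\cE}\xi=0.
\]
Then $[F]_L=\cI_L(F)$.
\end{lemma}

\begin{proof}
Let $G\in\cI_L(F)$. Then $G(X)P_\cE\xi=0$, so
\[
\|G(T)P_m\xi\|=\|G(X)(P_m\xi-P_\cE\xi)\|\leq\|G\|_Q\,\|\xi-P_m\xi\|.
\]
Letting $m\to\infty$ gives $G(T)\xi=0$. Hence $G\in[F]_L$ by Proposition \ref{prop:model}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
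We first note that $V_F$ consists of bounded functions. This is clear for polynomials. In the rational case, $F$ is bounded on $r'\bD_Q$ for every $r'<r$ by \cite[Corollary 3.2]{ShSh}. Formula \eqref{eq:block}, with $Y_j$ a small multiple of the identity, shows that this property passes to backward shifts.

Let $T$, $\xi$ and $m$ be as in Lemma \ref{lem:approx}, and put
\[
\cE:=\cK_m+\{f(T)\xi:f\in V_F\},\qquad X_j:=P_\cE T_j|_\cE.
\]
Then $\dim\cE<\infty$, $\xi\in\cE^l$, and $X_j=T_j$ on $\cK_m$. Choose $n$ so that $\|P_nx\|\geq\|x\|/2$ for all $x\in\cE$. By \eqref{eq:strict} we have $\|Q(X)\|^2\leq1-c_n/4$, so $X\in\bD_Q$.

Evaluate \eqref{eq:gleason} at $T$, apply it to $\xi$ and project onto $\cE$. This shows that $\gamma(f):=f(T)\xi$ satisfies \eqref{eq:recursion} with $v=\xi$. By Lemma \ref{lem:unique}, $F(X)\xi=F(T)\xi=0$, and Lemma \ref{lem:approx} gives $[F]_L=\cI_L(F)$. Finally, $\cI_L(F)$ contains all rows exactly when every $F(X)$ is injective. \qed

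\medskip

The next two examples show that the generators must be finite in number, and that the closure cannot be reached by bounded nets of multiples.

\begin{example}
On $\fD_2$, consider the left ideal generated by $W$ and all $(4WZ-I)p$ with $p\in\bC\langle Z,W\rangle$. Suppose all of these annihilate a vector $v$ at a matrix point $(X_1,X_2)$. Then $4X_2X_1=I$ on the invariant subspace generated by $v$, so $X_2$ is injective there, and $v=0$. Thus there are no nontrivial directional zeros.

On the other hand, $\pi(h):=\sum_n2^{-n}h_n(B^*,B)$ is a weak-* continuous representation of $H^\infty(\fD_2)$, because $\|h_n(B^*,B)\|\leq\|h\|_{\fD_2}$ (pass to finite sections). Under $\pi$, every generator annihilates $e_1$. So the ideal is not weak-* dense.
\end{example}

\begin{example}
The polynomial $F=\smat{I-Z&W\\0&I-Z}$ is stable on $\fD_2$, hence cyclic. Let $H=\smat{g&h}$ be a row over $H^\infty$ with $\|HF\|\leq C$, and let $X=(\diag(r,t),\frac12E_{12})$ with $0<r,t<1$. The second entry of $(HF)(X)$ sends $e_2$ to
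\[
\tfrac12g(r,0)e_1+(1-t)h(X)e_2.
\]
Letting $t\to1$ gives $|g(r,0)|\leq2C$ for all $r$. But $HF\to\smat{I&0}$ pointwise would force $g(r,0)\to(1-r)^{-1}$. So no bounded net of left multiples of $F$ converges to the identity, and no choice of approximate inverses in $M_2(H^\infty)$ satisfies an NGN inequality for $F$.
\end{example}

\section{Bounded rational functions on matrix polyballs}\label{sec:rat}

If $F$ is singular on the boundary, the elements of $V_F$ can be unbounded and $f(T)\xi$ may have no meaning. We show that its projections onto the spaces $\cK_n$ still make sense, and then build $X$ from these projections.

\subsection{Energy estimates}

The first lemma is valid on any ball. A related use of \eqref{eq:block} to estimate backward shifts occurs in \cite{KPV}.

\begin{lemma}\label{lem:energy}
Let $F\in M_{k\times l}(H^\infty)$. For each $f\in V_F$ there is $\nu(f)<\infty$ such that
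\[
\Big\|\sum_jY_j\,(S_jf)(X)\Big\|\leq\nu(f)
\]
whenever $X\in\bD_Q$ and $Y$ is a tuple of rectangular matrices with $Q(X)^*Q(X)+Q(Y)^*Q(Y)\leq I$.
\end{lemma}

\begin{proof}
Let $\Pi_X$ be the projection onto $\bigcap_j\ker X_j$, and for $f\in M_{1\times l}(\cO)$ define
\[
\nu(f):=\sup_{X\in\bD_Q}\|\Pi_Xf(X)\|\in[0,\infty].
\]
For $X,Y$ as in the statement and $0<r<1$, the tuple $\widetilde X=\smat{0&rY\\0&X}$ lies in $\bD_Q$, since $\|Q(\widetilde X)\|^2\leq r^2+(1-r^2)\|Q(X)\|^2$. Its joint kernel contains the first summand. So \eqref{eq:block} gives the asserted inequality as $r\to1$.

It remains to see that $\nu$ is finite on $V_F$. It is a seminorm where it is finite, and $\nu(f)\leq\|f\|_Q$. Since $Q(X)^*Q(X)\leq I-\Pi_X$, we may apply the inequality with $Y_j=\Pi_X/\|Q_j\|$ and $Y_i=0$ for $i\neq j$. This yields $\nu(S_jf)\leq\|Q_j\|\,\nu(f)$, as required.
\end{proof}

For the rest of this section, $\bD_Q$ is a matrix polyball and $F\in M_{k\times l}(H^\infty)$ is rational. We index the shifts like the variables, and write $\mX_s$ and $\mT_s$ for the blocks of tuples $X$ and $T$. For $f\in V_F$, let $t_{si}(f)\in M_{q_s\times l}(\cO)$ have rows $S_{si1}f,\dots,S_{siq_s}f$. Then \eqref{eq:gleason} reads
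\begin{equation}\label{eq:gleason2}
f=f(0)+\sum_{s,i}\big(\mZ_s\,t_{si}(f)\big)_i,
\end{equation}
where $(\cdot)_i$ denotes the $i$th row. Let $\cT_s$ be the finite-dimensional space spanned by all $t_{si}(f)$ with $f\in V_F$ and $i\leq p_s$. Its elements play the role of the states of a structured realization \cite{BGM}.

\begin{lemma}\label{lem:seminorm}
The seminorm $|t|:=\sup_{X\in\bD_Q}\|(I-\mX_s^*\mX_s)^{1/2}\,t(X)\|$ is finite on $\cT_s$.
\end{lemma}

\begin{proof}
Let $X$ act on $\cE$. Define $Y\colon\cE\to\cE^{q_s}$ by $\bmat{Y_{si1}&\cdots&Y_{siq_s}}:=(I-\mX_s^*\mX_s)^{1/2}$ for one pair $(s,i)$, with all other entries zero. Lemma \ref{lem:energy} applies and gives $|t_{si}(f)|\leq\nu(f)$.
\end{proof}

\subsection{Truncated values}

Fix a strict triangular tuple $T$ and $\xi\in\cK^l$. Call $g\in M_{a\times l}(\cO)$ \emph{tame} if $\sup_{N\geq n}\|P_n\,g(T^{(N)})\|<\infty$ for every $n$. Since the operators $g(T^{(N)})$ extend one another and $P_N\xi$ is a Cauchy sequence, the limit
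\[
\gamma_n(g):=\lim_{N\to\infty}P_n\,g(T^{(N)})P_N\xi\in\cK_n^a
\]
then exists. It is linear in $g$, and $P_m\gamma_n(g)=\gamma_m(g)$ for $m\leq n$. A bounded $g$ is tame, with $\gamma_n(g)=P_n\,g(T)\xi$.

\begin{lemma}\label{lem:flux}
Every $f\in V_F$ is tame, and so is $\mZ_st$ for every $t\in\cT_s$. Moreover, if $\mu\leq n$ and $u\in\cK_\mu^{q_s}$, then
\begin{equation}\label{eq:flux}
\|\gamma_n(t)+u\|^2-\|\gamma_n(\mZ_st)+\mT_su\|^2\geq c_\mu\|\gamma_\mu(t)+u\|^2-|t|^2\,\|\xi-P_n\xi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:strict}, Lemma \ref{lem:energy} applies to $X=T^{(N)}$ and the tuple $Y$ whose only nonzero entry is $Y_{sij}=\sqrt{c_n}\,P_n$. Hence $S_{sij}f$ is tame for $f\in V_F$. Such elements, together with bounded ones, span $V_F$. So all elements of $V_F$ and of $\cT_s$ are tame.

Let $N\geq n$ and $\zeta\in\cK_N^l$, and put $x:=t(T^{(N)})\zeta+u$. Let $X\in\bD_Q$ be the compression of $T^{(N)}$ to $\cK_N\ominus\cK_n$. Since $P_n^\perp T^{(N)}=XP_n^\perp$ and $P_n^\perp u=0$, we have
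\[
P_n^\perp x=t(X)P_n^\perp\zeta\quad\text{and}\quad P_n^\perp\mT_sx=\mX_s\,t(X)P_n^\perp\zeta.
\]
Using \eqref{eq:strict} for the first bracket below and Lemma \ref{lem:seminorm} for the second, we get
\begin{align*}
\|P_nx\|^2-\|P_n\mT_sx\|^2&=\big(\|x\|^2-\|\mT_sx\|^2\big)-\big(\|P_n^\perp x\|^2-\|P_n^\perp\mT_sx\|^2\big)\\
&\geq c_\mu\|P_\mu x\|^2-|t|^2\,\|P_n^\perp\zeta\|^2.
\end{align*}
For $u=0$ this gives $\|P_n\mT_s\,t(T^{(N)})\|^2\leq\|P_n\,t(T^{(N)})\|^2+|t|^2$, so $\mZ_st$ is tame. Taking $\zeta=P_N\xi$ and letting $N\to\infty$ now gives \eqref{eq:flux}.
\end{proof}

We can now define $X$ by a variant of the familiar lurking isometry argument.

\subsection*{Proof of Theorem \ref{thm:B}}
Let $T$, $\xi$ and $m$ be as in Lemma \ref{lem:approx}, and fix a block $s$. For $n\geq m$, consider the linear maps
\[
x_n(t,u):=\gamma_n(t)+u\in\cK_n^{q_s},\qquad y_n(t,u):=\gamma_n(\mZ_st)+\mT_su\in\cK_n^{p_s}
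\]
on the finite-dimensional space $\cT_s\times\cK_m^{q_s}$. For $n'\geq n$ we have $x_n=P_nx_{n'}$ and $y_n=P_ny_{n'}$. The kernels of the $x_n$ therefore decrease, and are equal to a fixed subspace $\mathcal N$ for all $n\geq\mu$, for some $\mu\geq m$.

If $(t,u)\in\mathcal N$ and $n'\geq n\geq\mu$, then \eqref{eq:flux} gives
\[
\|y_n(t,u)\|\leq\|y_{n'}(t,u)\|\leq|t|\,\|\xi-P_{n'}\xi\|.
\]
Letting $n'\to\infty$ shows that $y_n$ vanishes on $\mathcal N$.

Let $\mathcal C$ be a linear complement of $\mathcal N$. As $x_\mu$ is injective on $\mathcal C$, there is a constant $C$ with $|t|\leq C\|x_\mu(t,u)\|$ on $\mathcal C$. If $n\geq\mu$ is so large that $C^2\|\xi-P_n\xi\|^2<c_\mu$, then \eqref{eq:flux} gives
\[
\|y_n(t,u)\|<\|x_n(t,u)\|\quad\text{for all nonzero }(t,u)\in\mathcal C.
\]
Consequently $x_n(t,u)\mapsto y_n(t,u)$ is a well-defined map of norm less than $1$ on the finite-dimensional space $\ran x_n$. Extend it by zero on the orthogonal complement to obtain $\mX_s\colon\cK_n^{q_s}\to\cK_n^{p_s}$.

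Choose one $n$ that works for all $s$. Because $\bD_Q$ is a matrix polyball, the entries of the blocks $\mX_s$ form a point $X\in\bD_Q$ acting on $\cE:=\cK_n$. Taking $t=0$ shows that $X$ agrees with $T$ on $\cK_m$. Taking $u=0$ shows that $\gamma_n(\mZ_st)=\mX_s\gamma_n(t)$ for $t\in\cT_s$. Applying $\gamma_n$ to \eqref{eq:gleason2}, we conclude that $\gamma_n$ satisfies \eqref{eq:recursion} with $v=P_n\xi$. By Lemma \ref{lem:unique},
\[
F(X)P_n\xi=\gamma_n(F)=P_nF(T)\xi=0.
\]
Lemma \ref{lem:approx} completes the proof. \qed

\begin{example}
The NC parallel sum $\mathfrak P=(I-Z)(2I-Z-W)^{-1}(I-W)$ is shown in \cite[Section 5.1]{ST} to be bounded on $\fD_2$, and its cyclicity is deduced from accretivity. The function
\[
(I-Z)(2I-Z-W)^{-1}(I-Z)=I-Z-\mathfrak P
\]
is also bounded, stable and singular at $(1,1)$. It is not accretive, since its value at $z=\bar w=1-\frac12e^{i\pi/3}$ is $\frac12e^{2\pi i/3}$. It is left and right cyclic by Theorem \ref{thm:B}.
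\end{example}

\section{Stable rational functions that are not cyclic}\label{sec:counter}

In this section and the next, $\cK=\ell^2$ and $\cK_n=\operatorname{span}\{e_1,\dots,e_n\}$. Put $D:=\diag(2^{-n})_{n\geq1}$. Since $DB=2BD$,
\begin{equation}\label{eq:M}
M:=D(I-B)D=(I-2B)D^2=D^2\big(I-\tfrac12B\big).
\end{equation}
Note that $I-2B$ annihilates $\sum_n2^{-n}e_n$.

\begin{lemma}\label{lem:contraction}
If $R$ and $N$ are matrices with $0<R\leq I$ and $\|N\|<1$, then $\|I-R^2+RNR\|<1$.
\end{lemma}

\begin{proof}
The matrix equals $J^*(I\oplus N)J$ for the isometry $J=\smat{(I-R^2)^{1/2}\\R}$. Since $R$ is injective, $\|(I\oplus N)Jx\|<\|x\|$ for $x\neq0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:C}}
Let $(X,Y)\in\bD_Q$. Then $\|X\|,\|Y\|<1$, so $\fr(X,Y)$ is defined and invertible. Put $C:=\frac15(X-Y)$. Given a vector $v$, let $x:=(I-X)^{-1}Cv$. The contraction $\smat{X&C\\C&0}$ sends $(x,v)$ to $(x,Cx)$, so $\|Cx\|\leq\|v\|$. Hence
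\[
\fr(X,Y)=(I-X)+10C+25\,C(I-X)^{-1}C
\]
has norm at most $37$.

We claim that $T=(T_Z,T_W):=(I-D^4,\,I-M)$ is a triangular tuple for $\bD_Q$. Restrict all operators to $\cK_n$. First,
\[
T_W=I-R^2+RNR\quad\text{with}\quad R=\sqrt2\,D,\quad N=\tfrac12(I+B).
\]
Here $\|N\|<1$, because $\|Nx\|=\|x\|$ forces $Bx=x$ and so $x=0$. Second, by \eqref{eq:M}, the upper left $2\times2$ block of $Q(T)$ equals $I-R^2+RNR$ with
\[
R=\bmat{\sqrt2\,D^2&0\\0&I},\qquad N=\bmat{\frac12I&0\\0&0}+\frac1{5\sqrt2}\bmat{0&I-D^2-\frac12B\\I-D^2-2B&0}.
\]
Here $\|N\|\leq\frac12+\frac3{5\sqrt2}<1$. The claim follows from Lemma \ref{lem:contraction}.

On each $\cK_n$, \eqref{eq:M} gives $\fr(T^{(n)})=MD^{-4}M=(I-2B)(I-\frac12B)$. Thus
\[
\fr(T)=\big(I-\tfrac12B\big)(I-2B),
\]
which is not injective on $\ell^2$. By Proposition \ref{prop:model}, $\fr$ is not left cyclic. Since $Q^t=Q$ and $\fr^t=\fr$, Remark \ref{rem:transpose} shows that it is not right cyclic either. \qed

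\medskip

With a third variable, a rational function can be cyclic on one side only.

\begin{example}\label{ex:onesided}
Let $\Omega$ be the matrix polyball with blocks $\smat{Z_1\\Z_2}$ and $Z_3$. Let $\bD_Q\subseteq\Omega$ be given by $Q(Z)=\smat{Z_1\\Z_2}\oplus Z_3\oplus(Z_1+4Z_2)$, and put
\[
p:=I-Z_1-4Z_2,\qquad\fs:=p\,(2I-Z_1-Z_3)^{-1}(I-Z_1).
\]

\emph{The function $\fs$ is bounded on $\Omega$.} For $X\in\Omega$, let $a:=2I-X_1-X_3$ and $b:=I-X_1$. Then $2\re a\geq2\re b$, and $2\re b$ dominates both $b^*b+X_2^*X_2$ and $bb^*$. For $x:=a^{-1}bv$, the number $\theta:=2\re\langle ax,x\rangle$ satisfies $\theta\leq2\|v\|\|b^*x\|\leq2\|v\|\sqrt\theta$. So $\|bx\|^2+\|X_2x\|^2\leq4\|v\|^2$, and $\fs(X)v=bx-4X_2x$ has norm at most $10\|v\|$.

\emph{It is right cyclic in $H^\infty(\bD_Q)$.} On $\Omega$ we have $\ran\fs(X)=\ran p(X)$, so $p\in[\fs]_R$ in $H^\infty(\Omega)$ by Theorem \ref{thm:B}. Restriction to $\bD_Q$ is weak-* continuous, and $p$ is right cyclic there by Theorem \ref{thm:A}.

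\emph{It is not left cyclic.} Put
\[
T_1:=I-iD^2-2D^4,\qquad T_2:=\tfrac14\big((i-1)I+2D^2+2B\big)D^2,\qquad T_3:=T_1^*.
\]
Then $T_2^*T_2\leq D^4$, $\ I-T_1^*T_1=3D^4-4D^8\geq2D^4$, and $T_1+4T_2=T_W$. So $T$ is a triangular tuple for $\bD_Q$. By \eqref{eq:M}, $\fs(T)=\frac14(I-2B)(iI+2D^2)$, which is not injective.
\end{example}

\section{Left versus right cyclicity}\label{sec:leftright}

Let $\bD_Q$ be any ball with $d\geq2$. We construct a function $G$ that becomes very small after conjugation by a stable polynomial, although at a certain triangular tuple it equals a much larger multiple of $B$.

Choose $\lambda\in\bC^d$ with $\|Q(\lambda)\|=1$. By the Hahn--Banach theorem there is a linear form $\ell$ on $\bC^d$ with $\ell(\lambda)=1$ and $|\ell(x)|\leq\|Q(x)\|$. Testing against unit vectors gives $\|\ell(X)\|\leq\|Q(X)\|$ for all matrix tuples. Since $d\geq2$, we can fix $0\neq y\in\ker\ell$. Let $0<\delta\leq\frac12$ and put
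\[
r_n:=1-\delta^n,\qquad t_n(z):=\delta^{-n}(1-z)\qquad(n\geq1).
\]

\begin{lemma}\label{lem:psi}
There are an absolute constant $C$ and functions $\psi_n$ such that $\psi_n(r_n)=1$, $\psi_n(r_m)=0$ for $m\neq n$, and, for every integer $|a|\leq2$, the functions $t_n^a\psi_n$ lie in the disk algebra and satisfy $\sum_n|t_n^a\psi_n|^2\leq C$ on $\bD$.
\end{lemma}

\begin{proof}
Let $b_n$ be the Blaschke product with zeros $r_m$, $m\neq n$. It is continuous on $\overline\bD\setminus\{1\}$. The pseudo-hyperbolic distance between $r_n$ and $r_{n+k}$ is at least $(1-\delta^k)/(1+\delta^k)$, so
\[
|b_n(r_n)|\geq\kappa:=\prod_{k\geq1}\Big(\frac{1-2^{-k}}{1+2^{-k}}\Big)^2>0.
\]
Set $\psi_n:=64\,t_n^3(1+t_n)^{-6}\,b_n/b_n(r_n)$. As $\re t_n\geq0$, we have $|1+t_n|\geq\max(1,|t_n|)$. Therefore
\[
|t_n^a\psi_n|\leq64\kappa^{-1}\min\big(|t_n|,|t_n|^{-1}\big)\quad\text{for }|a|\leq2.
\]
This gives continuity at $1$, and summing two geometric series gives $C=3(64/\kappa)^2$.
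\end{proof}

\begin{lemma}\label{lem:bidiagonal}
There are a triangular tuple $T$ on $\ell^2$ and functions $g_n\in A(\bD_Q)$ with $\|g_n\|_Q\leq1$ such that
\[
\ell(T)=\Lambda:=\diag(r_n),\qquad\|Q(T^{(n)})\|\leq1-\tfrac12\delta^n,\qquad\langle g_n(T)e_{n+1},e_n\rangle=\tfrac15\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Write $D_a:=(I-a^*a)^{1/2}$ for a contraction $a$, and put $a_n:=r_nQ(\lambda)$. Choose $\tau_n>0$ so that
\[
\Gamma_n:=\tau_n\,D_{a_n^*}^{-1}\,Q(y)\,D_{a_{n+1}}^{-1}
\]
has norm $1$. Then
\[
\bmat{a_n&\tau_nQ(y)\\0&a_{n+1}}=\bmat{a_n&D_{a_n^*}&0\\0&0&I}\bmat{I&0\\0&\Gamma_nD_{a_{n+1}}\\0&a_{n+1}}
\]
is a contraction. Define $T_j:=\lambda_j\Lambda+\frac14y_j\sum_n\tau_nE_{n,n+1}$, so that $\ell(T)=\Lambda$. We have $T=\frac12\lambda\Lambda+\frac14T'+\frac14T''$, where $T'$ and $T''$ are given by $\lambda\Lambda+y\sum\tau_nE_{n,n+1}$ with the sum taken over odd and even $n$, respectively. Both $Q(T')$ and $Q(T'')$ are direct sums of contractions. Hence $\|Q(T^{(n)})\|\leq\frac12(1+r_n)$.

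Fix $n$ and write $a=a_n$, $b=a_{n+1}$. The operator M\"obius transformation
\[
\Theta(Z):=D_{a^*}^{-1}\,(Q(Z)-a)\,(I-a^*Q(Z))^{-1}D_a
\]
is contractive on $\bD_Q$ \cite{Harris}, and its Neumann series converges uniformly. So for $\alpha,\beta$ in the unit ball of $\cH$, the function $g:=\beta^*\Theta\alpha$ is in the unit ball of $A(\bD_Q)$.

Since $T$ is upper triangular, the $(n,n+1)$ entry of $\Theta(T)$ can be computed from the compression of $T$ to $\operatorname{span}\{e_n,e_{n+1}\}$. There, the first row of $Q(T)-a$ is $\bmat{0&\frac14\tau_nQ(y)}$. The entry is therefore
\[
\tfrac14\Gamma_n\,D_b(I-a^*b)^{-1}D_a=\tfrac14\Gamma_n\,\omega\big(Q(\lambda)^*Q(\lambda)\big),
\]
where, for $0\leq x\leq1$,
\[
\omega(x):=\frac{\sqrt{(1-r_n^2x)(1-r_{n+1}^2x)}}{1-r_nr_{n+1}x}\geq\sqrt{\frac{1-r_{n+1}^2x}{1-r_n^2x}}\geq\sqrt{\frac{1-r_{n+1}^2}{1-r_n^2}}\geq\sqrt\delta.
\]
So the entry has norm at least $\frac14\sqrt\delta$, and suitable $\alpha,\beta$ give the required $g_n$.
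\end{proof}

\subsection*{Proof of Theorem \ref{thm:D}}
By von Neumann's inequality, composition with $\ell(Z)$ is a completely contractive homomorphism of the disk algebra into $A(\bD_Q)$. We suppress it from the notation, and put $u:=I-\ell(Z)$. Consider
\[
G_N:=\sum_{n=1}^N\psi_n\,g_n\,\psi_{n+1},\qquad G_N':=\sum_{n=1}^N(t_n^{-2}\psi_n)\,g_n\,(t_{n+1}^2\psi_{n+1}).
\]
Each is a row times $\diag(g_n)$ times a column, so $\|G_N\|_Q,\|G_N'\|_Q\leq C$ by Lemma \ref{lem:psi}. Since $u=\delta^nt_n$,
\begin{equation}\label{eq:conjugate}
G_Nu^2=\delta^2u^2G_N'.
\end{equation}
Also $\|u\psi_n\|_Q\leq\sqrt C\,\delta^n$, so $uG_N$ converges in $A(\bD_Q)$. As $u$ is stable, $G_N$ converges pointwise, and so does $G_N'$ by \eqref{eq:conjugate}. The limits $G,G'\in H^\infty$ have norm at most $C$. Now fix $\delta$ with $10\delta C<1$ and define
\[
F:=u\,\big(I-10\delta^{-1}G\big)\in A(\bD_Q).
\]

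By \eqref{eq:conjugate}, $Fu^2=u^3(I-10\delta G')$, and the last factor is invertible in $H^\infty$. Hence $u^3\in FH^\infty$. The stable polynomial $u^3$ is right cyclic by Theorem \ref{thm:A}, so $F$ is right cyclic.

Let $T$ be as in Lemma \ref{lem:bidiagonal}. Then $\psi_n(\Lambda)=E_{nn}$, so $G(T)=\frac15\sqrt\delta\,B$ and
\[
F(T)=(I-\Lambda)\big(I-2\delta^{-1/2}B\big).
\]
This annihilates $\xi:=\sum_n(\sqrt\delta/2)^ne_n$. By Proposition \ref{prop:model}, $F$ is not left cyclic.

Finally, let $\bD_Q=\fB_d$, so that $H^\infty$ is the multiplier algebra of $\bH^2_d$ and $\|h\|_2\leq\|h\|_Q$ \cite[Theorem 3.1]{SSS}. For $\eta\in\bH^2_d$, the functional $h\mapsto\langle h,\eta\rangle$ is a norm limit of combinations of Taylor coefficients, hence weak-* continuous. If it annihilates $F\,\bC\langle Z\rangle$, then it annihilates $[F]_R=H^\infty$, and $\eta=0$. So $F\,\bC\langle Z\rangle$ is dense in $\bH^2_d$.

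On the other hand, the Cauchy--Schwarz inequality gives $\|h(X)\|\leq(1-\|Q(X)\|^2)^{-1/2}\|h\|_2$ for $X\in\fB_d$. Thus, by Lemma \ref{lem:bidiagonal},
\[
|\langle h(T)\xi,e_1\rangle|\leq\sum_n(\sqrt\delta/2)^n\,\|h(T^{(n)})\|\leq\sqrt2\sum_n2^{-n}\|h\|_2\qquad(h\in H^\infty).
\]
This defines a nonzero bounded functional on $\bH^2_d$ that annihilates $\bC\langle Z\rangle F$. \qed

\section{Concluding remarks}

\subsection{The role of the ball}
The proof of Theorem \ref{thm:B} uses the polyball structure twice. In Lemma \ref{lem:seminorm}, a whole defect operator is placed in a single row of $Q(Y)$. In the final step, arbitrary strict contractions $\mX_s$ are assembled into a point of the ball. Neither step is available once linear relations are imposed on the entries. Theorem \ref{thm:C}, whose ball is a linear slice of a matrix polyball, shows that the conclusion itself can then fail.

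\subsection{Open questions}
We have not determined all balls for which Theorem \ref{thm:B} holds.

\begin{problem}
For which $Q$ is every bounded stable rational function on $\bD_Q$ cyclic?
\end{problem}

Proposition \ref{prop:model} characterizes cyclicity on every ball, but it involves infinite-dimensional tuples.

\begin{problem}
Is there a finite-dimensional criterion, in terms of $Q$ and $V_F$, for the left cyclicity of a bounded rational function $F$ on an arbitrary ball?
\end{problem}

\end{document}
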